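\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\def\be#1\ee{\begin{equation}#1\end{equation}}

\title{Line integrals and Schwinger-Dyson equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \normalsize \noindent
Salcedo and Seiler showed that, in one complex variable, every solution of the
Schwinger-Dyson equations of a complex density is a linear combination of line
integrals. We give a shorter proof, which needs no lemmas and treats the
periodic and nonperiodic cases together. It keeps their use of a primitive and
rests on the observation that test functions are characterized by power bounds,
which survive integration. We also determine exactly what their connectivity
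hypothesis has to mean. One further estimate gives the theorem for polynomial
and trigonometric test functions and all densities $Qe^R$ with $Q,R$ rational,
without any counting of dimensions.
\end{abstract}

\hglue1cm Keywords: Sign problem, Complex Langevin, integration cycles

\tableofcontents

\section{Introduction}

A complex weight cannot be sampled as a probability. This sign problem obstructs
simulations of quantum systems in real time or at finite density. The Complex
Langevin method \cite{Parisi,Klauder} replaces the weight by a probability
measure on the complexified configuration space. The resulting averages can be
wrong even when they obey all the Schwinger-Dyson equations (SDE) of the weight,
so one would like to know all solutions of these equations.

Salcedo conjectured that they are linear combinations of integrals over closed
paths and over paths joining zeroes of the weight \cite{Salcedo}; see also
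\cite{GP}. For one variable this was proved by Salcedo and Seiler
\cite[Theorems 1 and 1$'$]{SS}. Their theorem is used to interpret simulations
\cite{HMSS,AS}, and we know of no other proof of it for general meromorphic
densities.

The proof in \cite{SS} has two parts. The first solves a differential equation by
means of a primitive. It distinguishes whether or not open paths are present, and
treats poles and zeroes separately. The second selects a basis of line integrals,
chooses a complement to their common kernel, splits the dual space and compares
dimensions. The periodic case is left to an adaptation of the argument. For
polynomial and trigonometric test functions a different method is used, a long
analysis of recursion relations, carried out for generic parameters and some
special families.

In this paper we obtain all these representations from one short argument. The
primitive is taken from \cite{SS}, and we claim no new idea at that point; by
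Remark 5 below, every proof has to yield it. What we simplify is the work around
it. The constant of integration is fixed in the same way in all cases, and a
single formula covers poles, zeroes and regular points. The second part is
replaced by the textbook fact that a linear form vanishing on the common kernel of
finitely many others is a combination of them \cite[Lemma 3.9]{Rudin}, whose
two-line proof we include. The recursion relations are replaced by one estimate.

\section{Motivation}
\label{sec:2}

This section is informal; the definitions follow in Sec.~\ref{sec:3}. The SDE of
a density $\rho$ say that a linear functional $T$ vanishes on
\be
Ah=\frac{(\rho h)'}{\rho}
\ee
for every test function $h$. To show that $(T,f)=0$ it is thus enough to find a
primitive $F$ of $\rho f$ such that $F/\rho$ is a test function.

This requirement is a list of upper bounds on $F$: by a power of $|z-p|$ near each
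point $p$ of the domain, and by powers of the arc length at infinity. If $f$ is a
test function, $F'$ already obeys these bounds, and integration preserves them up
to an additive constant. So only the periods of $F$ and its values at the ends of
the paths can stand in the way, and these are what the line integrals measure.

The paths must be numerous enough to compare all these values. In \cite{SS} the
open paths are required to form a ``connected network'', a term not defined there.
It cannot just mean that they cross, or that they have common endpoints on the
Riemann sphere. Take $\rho=e^{-z^4}$ and the two coordinate axes, which cross at
$0$ and both run from $\infty$ to $\infty$. The integral of $z\rho$ vanishes on
each axis. The path $\sigma$ from $i\infty$ through $0$ to $+\infty$ along the
axes also defines a solution of the SDE, but
\be
\int_\sigma dz\,z\,e^{-z^4}=2\int_0^\infty dx\,x\,e^{-x^4}=\frac{\sqrt\pi}{2}\,.
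\label{counter}
\ee
Different approaches to one boundary point must therefore be kept apart, as is
done in Example 2 and Remark 8 of \cite{SS}. Definition 6 states the meaning on
which the proof in \cite{SS} relies, and Remark 3 shows that nothing is lost by
this choice.

\section{The general theorem}
\label{sec:3}

\subsection{Nonperiodic and periodic case}

Let $X$ be the plane $\C$ or the cylinder $\C/2\pi\Z$. Adding the {\em infinite
points}, $\infty$ or $\pm i\infty$ respectively, gives a sphere $\bar X$.
Derivatives, arc length and $dz$ make sense on $X$ in both cases. Definitions 1 to
5 restate the setting of \cite{SS}.

\medskip
{\em Definition 1 (density):} $G_e\subset X$ is a domain with finitely generated
fundamental group, and $\rho$ is meromorphic on $G_e$ with finitely many zeroes
and poles. We write $N_0$ for the set of zeroes and $G$ for $G_e$ with the poles
removed. A {\em generalized zero} is a point of $N_0$, or a point of
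$\partial G_e\subset\bar X$ at which $\rho$ tends to $0$ along some path in $G$.

\medskip
{\em Definition 2 (paths and ends):} $\Gamma=\{\gamma_1,\dots,\gamma_n\}$ is a
finite set of oriented paths in $G$, parameterized by arc length $s$. Each is
either closed and noncontractible, or an {\em arc}, defined for $s_-<s<s_+$ and
tending to generalized zeroes as $s\to s_\pm$. These two approaches are the
{\em ends} of the arc. An end is {\em infinite} if it tends to an infinite point,
in which case $|s|\to\infty$ along it. The limit of a function $F$ along an end
$e$ is denoted by $F(e)$.

\medskip
{\em Definition 3 (test functions):} $\cD$ consists of the functions $f$
holomorphic on $G_e$ such that $\rho f\to0$ along every end, and
$\rho f=O(|s|^{-k})$ for all $k>0$ along every infinite end.

\medskip
{\em Definition 4 (SDE):} Put $Af=(\rho f)'/\rho$ and $\cH=\cD+A\cD$. A linear
functional $T$ on $\cH$ satisfies the SDE if it vanishes on $A\cD$. No continuity
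is assumed.

\medskip
{\em Definition 5 (line integrals):} For $\gamma\in\Gamma$ and $f\in\cH$,
\be
(T_\gamma,f)=\int_\gamma dz\,\rho(z)f(z)\,.
\ee

{\em Remark 1:} On an arc this is an improper integral. As in \cite{SS}, the
definition presupposes that it converges at each end; this is automatic at
infinite ends and at ends of finite length. Each $T_\gamma$ satisfies the SDE,
because $\rho Ah=(\rho h)'$ and $\rho h$ vanishes at the ends for $h\in\cD$.

\medskip
{\em Definition 6 (connected network):} A {\em primitive} is a function $F$
holomorphic on $G$ with $F'\in\rho\cD$. By Remark 1 it has a limit along every
end. Two ends {\em meet} if every primitive has the same limit along both. The
arcs form a {\em connected network} if any two of them are linked by a chain of
arcs, each having an end that meets an end of the next.

\medskip
{\em Remark 2:} Two ends meet, in particular, if they tend to the same point of
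$N_0$, or if they coincide from some point on. A set $\Gamma$ without arcs is
allowed.

\medskip
{\bf Theorem 1} (Salcedo and Seiler){\bf :} Suppose that\\
i) the arcs of $\Gamma$ form a connected network,\\
ii) every point of $N_0$ is an endpoint of one of these arcs,\\
iii) the closed paths of $\Gamma$ generate the fundamental group $\Pi_1(G)$.\\
If $T$ satisfies the SDE, there are $a_1,\dots,a_n\in\C$ with
\be
(T,f)=\sum_{i=1}^n a_i\,(T_{\gamma_i},f)\qquad\forall f\in\cH\,.
\label{rep}
\ee

{\em Proof:} Both sides vanish on $A\cD$, so we need only consider $f\in\cD$. It
suffices to show that $(T,f)=0$ whenever all $(T_{\gamma_i},f)=0$. For then
$(T,f)$ depends only on the vector of the $n$ line integrals of $f$. This
dependence is a linear form on a subspace of $\C^n$, and any linear extension to
$\C^n$ supplies the $a_i$.

So let the line integrals of $f$ vanish. By Cauchy's theorem the periods of
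$\rho f\,dz$ define a homomorphism $\Pi_1(G)\to\C$, which is zero by iii). Hence
$\rho f=F'$ with $F$ holomorphic on $G$. This $F$ has equal limits at the two ends
of each arc. By i) we can therefore choose the constant of integration so that
\be
F(e)=0\qquad\text{for every end } e\,.
\label{norm}
\ee
We claim that $h=F/\rho$ lies in $\cD$. Then $f=Ah$, and $(T,f)=0$ as required.

Let $p$ be any point of $G_e$, $m\in\Z$ the order of $\rho$ at $p$, $e$ any
infinite end and $k>0$. Since $f\in\cD$, the bounds on the left below hold near
$p$ and along $e$ respectively:
\begin{align}
F'&=O(|z-p|^{m}) &&\Longrightarrow& F&=c+O(|z-p|^{m+1})\,,\label{b1}\\
F'&=O(|s|^{-k-1}) &&\Longrightarrow& F&=F(e)+O(|s|^{-k})\,.\label{b2}
\end{align}
The first implication follows by comparing the Laurent series of $F$ and $F'$, the
second by integrating out to the end. If $m>0$, then $c=F(p)=0$ by ii) and
(\ref{norm}). So $F=O(|z-p|^m)$ whatever the sign of $m$, which means that $h$ is
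bounded near $p$ and extends holomorphically to it. By (\ref{norm}) and
(\ref{b2}), $\rho h=F$ has the required decay at every end. Thus $h\in\cD$.
\hfill$\Box$

\subsection{Remarks on the hypotheses and the method}

{\em Remark 3:} The proof uses i) only through the following consequence:

\smallskip\noindent
i$'$) a primitive with equal limits at the two ends of each arc has the same limit
at all ends.

\smallskip\noindent
This condition is also necessary for the conclusion. Suppose that $F$ violates it,
with $F(e)\neq F(e')$. Let $\sigma$ be a path in $G$ which starts along $e$ and
finishes along $e'$. Then $T_\sigma$ satisfies the SDE by Remark 1. The test
function $f=F'/\rho$ is annihilated by all $T_{\gamma_i}$, whereas
$(T_\sigma,f)=F(e')-F(e)\neq0$. So (\ref{rep}) fails for $T=T_\sigma$.
Consequently our proof covers every reading of ``connected network'' under which
the statement in \cite{SS} is true.

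\medskip
{\em Remark 4:} If i) fails, it can be restored by adding finitely many such paths
$\sigma$ to $\Gamma$, and this does not change $\cD$. The solutions of the SDE are
then still combinations of line integrals, over the enlarged set.

\medskip
{\em Remark 5:} For any $f\in\cH\setminus A\cD$ there is a linear functional that
vanishes on $A\cD$ but not on $f$. Theorem 1 therefore implies that $\rho f$ has
a primitive in $\rho\cD$ whenever the line integrals of $f$ vanish. This is the
sense in which every proof yields the primitive.

\section{Densities of rational type}
\label{sec:4}

We now restrict the test functions to those used in applications. Put $\omega=z$
on the plane and $\omega=e^{iz}$ on the cylinder. This identifies $\bar X$ with the
Riemann sphere, on which $dz$ is a meromorphic form. As in Appendix A of
\cite{SS}, let
\be
\rho=Q\,e^{R}\,,\qquad Q\not\equiv0\ \text{and}\ R\ \text{rational functions of }
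\omega\,,
\ee
and let $G_e$ be $X$ without the poles of $R$.

\medskip
{\em Definition 7 (polynomial test functions):} $\cD_0$ is the space of functions
holomorphic on $X$ and meromorphic on $\bar X$. It is spanned by the $z^j$,
$j\ge0$, on the plane and by the $e^{ijz}$, $j\in\Z$, on the cylinder.

\medskip
{\em Definition 8 (valleys):} Let $b\in\bar X$ be a pole of $R$ of order $d$. A
$d$-th root $t$ of $-R$ has a simple pole at $b$, so it is a coordinate mapping a
punctured neighborhood of $b$ onto a region $|t|>r$, with $R=-t^d$. The $d$ rays
$t^d>0$ are the {\em valleys} at $b$.

\medskip
{\bf Theorem 2:} Let $\Gamma$ satisfy i)--iii). Suppose that every end tends to a
point of $N_0$ or follows a valley, and that every valley is followed by some end.
Then every linear functional on $\cD_0+A\cD_0$ that vanishes on $A\cD_0$ is a
linear combination of the $T_{\gamma_i}$.

\medskip
{\em Proof:} Along a valley, $Q$, $dz/dt$ and each $f\in\cD_0$ grow at most like a
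power of $|t|$, while $e^R=e^{-|t|^d}$. Hence $\cD_0\subset\cD$. We repeat the
proof of Theorem 1 with $f\in\cD_0$. It gives $h$, holomorphic on $G_e$, such that
$Ah=f$ and $F=\rho h$ tends to $0$ along every valley. We only have to show that
$h\in\cD_0$.

Let $b$ be one of the finitely many points of $\bar X\setminus G_e$. If $R$ is
regular at $b$, then $dF=\rho f\,dz$ is meromorphic at $b$, and so are $F$ and
$h$. Otherwise $dF=g(t)e^{-t^d}dt$, with $|g(t)|\le C|t|^k$ for some $k\ge0$ and
all large $|t|$. Integrate from $t$ along the circle of radius $|t|$ to a nearest
valley, and then outwards along that valley. On the circular part
$\mathrm{Re}\,t^d$ increases. On the valley we have
$(|t|+u)^d\ge\mathrm{Re}\,t^d+u$ for $u\ge0$ and $|t|\ge1$. Therefore
\be
|Qh|=\big|F\,e^{t^d}\big|\le
C\Big(\pi|t|^{k+1}+\int_0^\infty du\,(|t|+u)^k e^{-u}\Big)=O(|t|^{k+1})\,,
\label{valley}
\ee
and again $h$ is meromorphic at $b$.

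Finally, if $b\in X$, then $b$ is a pole of $R$, so $\rho'/\rho$ has a pole of
order at least two there. A pole of $h$ at $b$ would give a pole of
$h'+h\rho'/\rho=f$, since the second term would be more singular than the first.
Hence $h$ is holomorphic on $X$, and $h\in\cD_0$.
\hfill$\Box$

\medskip
{\em Example:} For $\rho=e^{-z^4}$ the valleys are the four half-axes. The two
axes and the path $\sigma$ of (\ref{counter}) form a connected network, so their
three integrals span all solutions of the SDE on polynomials.

\medskip
{\em Remark 6:} Theorem 2 holds for all values of the parameters in $Q$ and $R$.
It gives the equality $N_{\rm SDE}=N_\Gamma$ of \cite{SS}, between the dimension of
the space of solutions and that of the span of the line integrals, without
computing either. The count in Appendix A.1 of \cite{SS} uses one fact that is left
unproved there: if $1/\rho$ is a polynomial of degree $j$, the equation
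$(T,Az^j)=0$ follows from those of lower degree. This is immediate from
$A(1/\rho)=0$.

\medskip
{\em Remark 7:} Representations like Theorem 2 have a long history. They are known
for semiclassical moment functionals \cite{IMR,MR,Bertola}, and are closely
related to the period pairings of Bloch and Esnault \cite{BE} and of Biswas
\cite{Biswas}. The idea of deducing moderate growth of a solution from the
vanishing of periods, which underlies (\ref{valley}), is in \cite[Sec.~3]{BE}. We
use none of these results.

\section{Conclusions and outlook}

The theorem of Salcedo and Seiler follows, on the plane and on the cylinder alike,
from the fact that integration preserves the bounds defining a test function. Its
connectivity hypothesis has to be understood in terms of the ends of the paths,
and i$'$) is its weakest possible form. For densities of rational type the same
argument and the bound (\ref{valley}) replace the analysis of recursion relations.

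The method is limited to one variable, where the SDE involve a single operator
that can be inverted by a quadrature. It says nothing about the extension to
several variables, for which numerical evidence is given in \cite{HMSS}.

\end{document}
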